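\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}^{0}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tO}{\widetilde{\Omega}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Gradient estimates for many rigid inclusions]{Optimal gradient estimates for the Lam\'e system with arbitrarily many nearly touching rigid inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Between two rigid inclusions at distance $\eps$ in an elastic matrix, the gradient of the displacement blows up at the rate $\rho/\eps$, where $\rho=\sqrt\eps$ in dimension two and $\rho=1/|\log\eps|$ in dimension three. We determine the rate for a whole composite, filled by a locally rigid packing of $N\sim\eta^{-d}$ convex inclusions of size $\eta$ with gaps $\eps\eta$. It is $\rho/(\eps(\rho+\eta))$, with constants independent of both $\eps$ and $N$. Without any periodicity, this rate is an upper bound in mean square, and for every non-rigid boundary datum it is attained in a fixed proportion of the gaps. For periodic packings it is a pointwise upper bound in the interior. Up to the boundary the bound holds with a logarithmic factor, which cannot be removed in general. We also compute the blow-up factor of each interior gap from a finite-dimensional cell problem.
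\end{abstract}

\maketitle

\section{Introduction and main results}

A highly filled composite contains a very large number of stiff particles, separated by thin films of matrix. Damage starts in these films, and one would like to know how large the stress in them is. Since the computations of Babu\v{s}ka et al. \cite{BASL}, this question has mostly been studied for one pair of inclusions. The purpose of this paper is to answer it for the composite as a whole, with estimates that are optimal at the same time in the width of the gaps and in the number of inclusions.

For fixed finite contrast the gradient is bounded independently of the distance $\eps$ between the inclusions, by Li and Vogelius \cite{LV} and Li and Nirenberg \cite{LN}. For two perfect conductors it blows up at the rate $\rho/\eps$, see \cite{AKL,BLY1}, where
$$\rho=\rho_d(\eps)=\begin{cases}\sqrt\eps,&d=2,\\ 1/|\log\eps|,&d=3.\end{cases}$$
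For elasticity, the upper bound below is due to Bao, Li and Li, and the lower bound to Li.

\begin{thmA}[\cite{BLL1,BLL2,Li}]
For $d=2,3$, let $u$ solve the Lam\'e system in $\Omega$ with boundary value $\varphi$ and with two strictly convex $C^{2,\gamma}$ rigid inclusions, $\eps$ apart and far from $\partial\Omega$. Then $\|\nabla u\|_{L^\infty}\le C\rho\eps^{-1}\|\varphi\|_{C^2}$. If a certain linear functional of $\varphi$, the blow-up factor, is nonzero, then the rate $\rho/\eps$ is attained on the shortest segment between the inclusions.
\end{thmA}

See \cite{KY1} for planar asymptotics, \cite{LZ} for cavities and finite stiffness, and \cite{DY} for a survey. A fixed number of conductors is treated in \cite{BLY2}.

When the number of inclusions is large, two kinds of results are known. The first concerns energies and effective moduli: the formula of Flaherty and Keller \cite{FK,KY2}, the network approximation of Berlyand, Kolpakov and Novikov \cite{BK,BN}, and homogenization without uniform separation \cite{GG,DG}. The second consists of Lipschitz estimates of Avellaneda--Lin type \cite{AL} at high contrast, due to Shen \cite{Sh}, Fu and Jing \cite{FJ} and, for rigid elastic inclusions and up to the boundary, Liu and Du \cite{LD}. These estimates are uniform in the period, but the geometry of the cell, and hence the relative gap, is fixed. To our knowledge, the size of the gradient when the gaps close while the number of inclusions grows has not been determined.

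\subsection*{The problem}
Let $d=2,3$, and let $\Omega\subset\R^d$ be a bounded connected open set with smooth boundary. For small $\eta>0$ put $L=1/\eta$ and $\Omega_L=L\Omega$. Let $K_1,\dots,K_N\subset\Omega_L$ be closed convex bodies with $C^2$ boundaries, disjoint interiors and centroids $x_i$. A \emph{contact} is a point $p\in K_i\cap K_j$, $i\ne j$. We fix an order of the pair and let $n_p$ be the outer normal of $K_i$ at $p$.

Write $e(u)=\frac12(\nabla u+\nabla u^T)$, and let $\Psi=\{\psi:e(\psi)=0\}$ be the space of rigid displacements. For a family $\psi=(\psi_i)$ in $\Psi$, and for $\xi\in\Psi$, set
$$[\psi]_p=\psi_j(p)-\psi_i(p),\qquad |\xi|_i=|\xi(x_i)|+|\nabla\xi|.$$
We assume the following, with fixed constants $R_0,R_1\ge1$.
\begin{itemize}
\item[(A1)] The principal curvatures of $\partial K_i$ lie in $[1/R_0,R_0]$, $\operatorname{diam}K_i\le R_0$, $\dist(K_i,\partial\Omega_L)\ge1/R_0$, and the balls $B_{R_0}(x_i)$ cover $\overline{\Omega}_L$.
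\item[(A2)] (Local rigidity.) If $|x_i-x_j|\le6R_0$, then for every family $\psi$,
$$|\psi_i-\psi_j|_i\le R_1\sum_{|p-x_i|\le R_1}|[\psi]_p|.$$
\end{itemize}
Thus $N$ is comparable to $\eta^{-d}$. For the pointwise upper bounds we also assume:
\begin{itemize}
\item[(A3)] There is a fixed packing of $\R^d$, periodic under a lattice $\mathcal Z$ with cell $Y$ and satisfying (A1), (A2) in $\R^d$, which has the same bodies as $\{K_i\}$ among those with centroid in $\{x\in\Omega_L:\dist(x,\partial\Omega_L)>R_1\}$.
\end{itemize}

\begin{remark}\label{examples}
Call a \emph{block} three mutually touching bodies if $d=2$, and four mutually touching equal balls if $d=3$. The contacts of a block are the vertices of a nondegenerate triangle or of a regular octahedron, and each edge lies in one body. Both frameworks are infinitesimally rigid, so the jumps in a block control the differences of its $\psi_i$. Hence (A2) holds whenever nearby bodies are joined by a bounded chain of blocks in which consecutive blocks share a body.

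This covers disordered triangulated packings of unequal convex bodies in the plane, and close-packed stackings of balls, periodic or not. For small $\eta$, the union of all blocks of the hexagonal or the face-centred cubic packing at distance at least $1$ from $\R^d\setminus\Omega_L$ satisfies (A1)--(A3). The square array does not satisfy (A2), since its discs can turn like gears.
\end{remark}

We open the contacts by setting $D_i=\{x\in K_i:\dist(x,\partial K_i)>\eps/2\}$, and we let $\Sigma_p=\{p+sn_p:|s|<\eps/2\}$. The inclusions are the sets $\eta D_i\subset\Omega$, and $\eta\Sigma_p$ is the shortest segment between two of them. Bodies that do not touch may be arbitrarily close.

The matrix has the tensor $\C E=\lambda(\operatorname{tr}E)\mathrm{Id}+2\mu E$, with $\mu>0$ and $d\lambda+2\mu>0$. The displacement $u\in H^1(\Omega;\R^d)$ solves
\begin{equation}\label{main}
\begin{cases}
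\mathcal L u:=\nabla\cdot(\C e(u))=0&\text{in }\Omega\setminus\bigcup_i\eta\overline D_i,\\
e(u)=0&\text{in }\eta D_i,\quad 1\le i\le N,\\
\int_{\eta\partial D_i}(\C e(u)\vec n)|_+\cdot\xi=0&\text{for }\xi\in\Psi,\quad 1\le i\le N,\\
u=\varphi&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Equivalently, $u$ minimizes $\int(\C e(u),e(u))$ under the second and fourth conditions. We normalize $\|\varphi\|_{C^2(\partial\Omega)}\le1$ and put
$$\Lambda=\frac{\rho}{\eps(\rho+\eta)},\qquad m=\min_{\xi\in\Psi}\|\varphi-\xi\|_{L^2(\partial\Omega)}.$$
The letters $c,C$ denote positive \emph{universal constants}. They depend only on $\Omega,\lambda,\mu,R_0,R_1$ and, under (A3), on the periodic packing. Throughout, $\eps$ and $\eta$ are smaller than a universal constant. No relation between them is assumed.

\begin{theorem}[Arbitrary locally rigid packings]\label{thm1}
Assume \emph{(A1), (A2)}. Then
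\begin{equation}\label{rms}
\Big(\frac1N\sum_{i=1}^N\|\nabla u\|^2_{L^\infty(\Omega\cap B_{\eta R_0}(\eta x_i))}\Big)^{1/2}\le C\Lambda .
\end{equation}
If $m>0$, $\eta\le cm^2$ and $\eps\le cm^4$, then there are at least $cm^4N$ contacts $p$ such that
$$|e(u)(x)|\ge cm^2\Lambda\quad\text{for all }x\in\eta\Sigma_p .$$
\end{theorem}

\begin{theorem}[Pointwise upper bound]\label{thm2}
Assume \emph{(A1)--(A3)}. Then for a.e. $x\in\Omega$,
$$|\nabla u(x)|\le C\Lambda\log\Big(2+\frac{\eta}{(\rho+\eta)(\eta+\dist(x,\partial\Omega))}\Big).$$
In particular, $\|\nabla u\|_{L^\infty(\Omega)}\le C\Lambda|\log(\rho+\eta)|$.
\end{theorem}

\begin{remark}
In terms of the number of inclusions,
$$\Lambda\sim\min\Big\{\sqrt{\frac N\eps},\ \frac1\eps\Big\}\quad(d=2),\qquad
\Lambda\sim\min\Big\{\frac{N^{1/3}}{\eps|\log\eps|},\ \frac1\eps\Big\}\quad(d=3).$$
So the rate of Theorem A is amplified by $N^{1/d}$ until it saturates at $1/\eps$. The reason is that the packing acts as a solid of modulus $1/\rho$, loaded through a layer of matrix of thickness $\eta$. The hypothesis on the blow-up factor is replaced by the necessary condition that $\varphi$ is not rigid.
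\end{remark}

To describe the individual gaps, let $Q_p$ be the sum of the second fundamental forms of the two bodies at $p$, and set
$$k_p=\frac{2^{(d-1)/2}\pi}{\sqrt{\det Q_p}}\big(\mu\,\mathrm{Id}+(\lambda+\mu)\,n_p\otimes n_p\big).$$
On the periodic packing, write $K_{i+z}=K_i+z$ and $(T_z\psi)_i=\psi_{i+z}(\cdot+z)$ for $z\in\mathcal Z$. For a matrix $M$ consider the finite-dimensional problem
\begin{equation}\label{cell}
(\A_0M,M)=\min\Big\{\frac1{|Y|}\sum_{p\bmod\mathcal Z}k_p[\psi]_p\cdot[\psi]_p\ :\ T_z\psi-\psi=Mz\ \text{ for all }z\in\mathcal Z\Big\}.
\end{equation}
The jumps $J_p(M)=[\psi]_p$ of a minimizer are unique, and they depend linearly on the symmetric part of $M$. The tensor $\A_0$ is positive definite on symmetric matrices, as we shall see.

\begin{theorem}[The blow-up factors]\label{thm3}
Assume \emph{(A1)--(A3)} and fix $\varphi$. For every sequence $(\eps,\eta)\to(0,0)$ there are a subsequence and a solution $\bar u\in H^1(\Omega;\R^d)$ of $\nabla\cdot(\A_0e(\bar u))=0$ such that
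\begin{equation}\label{formula}
\nabla u=\Lambda\Big(J_p\big(e(\bar u)(\eta p)\big)\otimes n_p+o(1)\Big)\quad\text{on }\eta\Sigma_p,
\end{equation}
uniformly for $\eta p$ in compact subsets of $\Omega$. If $\eta/\rho\to0$, this holds for the whole sequence, with the solution $\bar u$ that equals $\varphi$ on $\partial\Omega$.

If $m>0$, then for every nonempty open $\Omega'\Subset\Omega$ there are $c',C'>0$, independent of $\eps$ and $\eta$, such that
$$c'\Lambda\le\|\nabla u\|_{L^\infty(\Omega')}\le C'\Lambda\quad\text{for all sufficiently small }\eps,\eta.$$
\end{theorem}

For example, for the hexagonal array of discs of diameter one, $J_p(M)=Mn_p$ for symmetric $M$, and $\A_0$ is isotropic with Lam\'e constants $\frac{\pi\sqrt6}{8}(\lambda+\mu)$ and $\frac{\pi\sqrt6}{8}(\lambda+3\mu)$. When $\eta/\rho\not\to0$, the limit $\bar u$ also depends on the arrangement of the outermost inclusions, and we do not identify its boundary condition.

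\begin{theorem}[The logarithm is needed]\label{thm4}
For the hexagonal array in $d=2$ there are $\Omega$, $\varphi$ and packings satisfying \emph{(A1)--(A3)} such that $\|\nabla u\|_{L^\infty(\Omega)}\ge c\Lambda|\log(\rho+\eta)|$ whenever $\rho\le\eta^4$.
\end{theorem}

The proofs use several known ideas. The auxiliary functions and the localization of energy in a gap come from \cite{BLL1,BLL2,LLBY}; Lemma \ref{pointwise} is a weighted form of their iteration. The passage to a network follows the idea of \cite{BK}. Lemma \ref{consistency} uses oscillating test functions \cite{MT}. Regularity is borrowed from the effective operator, as in \cite{AL,AS}, and the Liouville argument by lattice differences is in the spirit of \cite{MS}.

The main difficulty is a third length, $\eta/(\rho+\eta)$, between the size of the inclusions and that of $\Omega$. Above this length the packing feels a Dirichlet condition on $\partial\Omega$. Below it, it feels a bounded but rough traction. The two ranges need different dual problems, and the second one produces the logarithm.

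Section \ref{sec2} reduces \eqref{main} to a system for the displacements of the inclusions. Theorem \ref{thm1} is proved in Section \ref{sec3}. Section \ref{sec4} compares the reduced system with a constant coefficient one. Theorems \ref{thm2}, \ref{thm3} and \ref{thm4} are proved in Sections \ref{sec5}, \ref{sec6} and \ref{sec7}.

\section{Preliminaries and the reduced system}\label{sec2}

From now on we work in $\Omega_L$, and we write $u,\varphi$ for $Lu(\cdot/L)$, $L\varphi(\cdot/L)$. This does not change gradients. We extend $\varphi$ so that $|\varphi|\le CL$, $|\nabla\varphi|\le C$ and $|\nabla^2\varphi|\le C/L$. Set
$$\tO=\Omega_L\setminus\bigcup_i\overline D_i,\qquad O_r(x)=\Omega_L\cap B_r(x),\qquad t(x)=\dist(x,\partial\Omega_L),\qquad t_i=t(x_i),$$
$$\ell=\frac1{\rho+\eta}\sim\min\Big\{L,\frac1\rho\Big\},\qquad \kappa=\rho\ell\le1.$$
Then $\Lambda=\kappa/\eps$ and $1\le\ell\le\sqrt\eps\,\Lambda$. We call $w\in H^1(\Omega_L;\R^d)$ \emph{admissible} if it is rigid on each $D_i$. The weak form of \eqref{main} is
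\begin{equation}\label{weak}
\int(\C e(u),e(w))=0\quad\text{for all admissible }w\in H^1_0(\Omega_L;\R^d).
\end{equation}

\subsection{The gaps}
Let $d_i$ be the signed distance to $D_i$, positive outside. In $\tO$ put
$$\delta=\min\{1,\ \min_{i\ne j}(d_i+d_j)\}\ge\eps.$$
By (A1), each $D_i$ has at every boundary point an inscribed and a circumscribed tangent ball of universal radii. Hence, for a small universal $r_0$, the \emph{narrow region} $\tO\cap\{d_i+d_j<r_0\}$ is at distance at least $r_0$ from all other inclusions. It lies between two Lipschitz graphs over the plane orthogonal to the shortest segment from $D_i$ to $D_j$.

The function $d_i+d_j$ is nonnegative, and it has bounded Hessian in a universal neighborhood of the narrow region. Therefore
\begin{equation}\label{delta}
|\nabla\delta|\le C\sqrt\delta,\qquad \delta(y)\le C\big(\delta(x)+|x-y|^2\big)\qquad(x,y\in\tO).
\end{equation}
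The circumscribed balls show that $\tO\cap\{d_i+d_j<s\}$ lies in a cylinder of height $Cs$ and radius $C\sqrt s$. So it has measure at most $Cs^{(d+1)/2}$, and for every unit ball $B$,
\begin{equation}\label{integrals}
\int_{\tO\cap B}\delta^{-1}\le C,\qquad\int_{\tO\cap B}\delta^{-3/2}\le C\rho^{-1/2},\qquad\int_{\tO\cap B}\delta^{-2}\le C\rho^{-1}.
\end{equation}
Poincar\'e's inequality, on segments across the narrow regions and at unit scale elsewhere, gives
\begin{equation}\label{hardy}
\int_{\tO}\frac{|z|^2}{\delta^2}\le C\int_{\tO}|\nabla z|^2\quad\text{if }z\in H^1(\Omega_L)\text{ vanishes on all }D_i.
\end{equation}

\subsection{Auxiliary functions}
Fix $0\le\zeta\in C_c^\infty(B_{3R_0})$ with $\zeta=1$ on $B_{2R_0}$. Define two partitions of unity by
$$\chi_i=\frac{\zeta(\cdot-x_i)}{\sum_j\zeta(\cdot-x_j)},\qquad
\theta_i=\frac{\chi_i/d_i}{\sum_j\chi_j/d_j}\quad\text{in }\tO,$$
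with $\theta_i=1$ on $D_i$ and $\theta_i=0$ on the other inclusions.

In the narrow region between $D_i$ and $D_j$, put $q=d_id_j/\delta$, $f_k=\zeta(\cdot-x_k)/d_k$ and $f=\sum_{k\ne i,j}f_k$. There
$$\theta_j=\frac{d_i/\delta}{1+qf},\qquad\theta_k=\frac{qf_k}{1+qf}\quad(k\ne i,j).$$
These $f_k$ are bounded in $C^2$, and $|\nabla^lq|\le C\delta^{1-l}$ for $l\le2$. Outside the narrow regions, the $\theta_i$ are bounded in $C^2$ up to $\partial\tO$. By \eqref{delta} we obtain
\begin{equation}\label{theta}
|\nabla\theta_i|\le C\delta^{-1},\qquad|\nabla^2\theta_i|\le C\delta^{-3/2}\quad\text{in }\tO.
\end{equation}

For a family $\psi$ of rigid displacements set
$$I\psi=\sum_i\theta_i\psi_i,\qquad U_\psi=\sum_i\chi_i\psi_i,\qquad a_i=a_i(\psi)=\max_{|x_j-x_i|\le6R_0}|\psi_j-\psi_i|_i .$$
Then $I\psi$ is admissible. In $O_{3R_0}(x_i)$ we have
\begin{equation}\label{interp}
|U_\psi-\psi_i|+|\nabla(U_\psi-\psi_i)|+|I\psi-\psi_i|\le Ca_i,
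\end{equation}
and in its intersection with $\tO$ also $|\nabla(I\psi-\psi_i)|\le Ca_i/\delta$ and $|\mathcal LI\psi|\le Ca_i\delta^{-3/2}$. In the narrow region of a contact $p\in K_i$ we have $|x-p|\le C\sqrt\delta$, so that
\begin{equation}\label{neck}
\nabla I\psi=\nabla\psi_i+\frac{[\psi]_p\otimes n_p}{\delta}+O(a_i\delta^{-1/2}).
\end{equation}

\subsection{Korn inequalities}\label{korn}
Fix $x\in\overline\Omega_L$. We write $B_r=B_r(x)$ and $\|f\|_r=(r^{-d}\int_{O_r(x)}|f|^2)^{1/2}$. For $1\le r\le CL$ there is a domain $O$ with $O_{2R_0r}(x)\subset O\subset O_{Cr}(x)$ which is a ball, an almost flat boundary cylinder, or $\Omega_L$ itself. After scaling by $1/r$ these domains form a compact family of Lipschitz domains. So the Korn, Poincar\'e and trace inequalities hold on them with universal constants \cite{OSY}.

Let $\psi^0$ be the $L^2(O)$ projection of $U_\psi$ on $\Psi$. We use Korn's inequality, the trace bound $\int_Oe^{-ct}|W|^2\le Cr\int_O(|\nabla W|^2+r^{-2}|W|^2)$, and \eqref{interp} on each $D_i$. For any fixed $c>0$ they give
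\begin{equation}\label{K}
\sum_{x_i\in B_r}\Big(|\nabla(\psi_i-\psi^0)|^2+\big(r^{-2}+r^{-1}e^{-ct_i}\big)|\psi_i-\psi^0|_i^2\Big)\le C\sum_{x_i\in B_{Cr}}a_i^2.
\end{equation}

\begin{lemma}\label{coercive}
If $w$ is admissible and $w=\psi_j$ on each $D_j$, then
$$a_i^2+\rho\int_{\tO\cap B_{R_0}(x_i)}\frac{|w-\psi_i|^2}{\delta^2}\le C\rho\int_{O_C(x_i)}|e(w)|^2 .$$
\end{lemma}

\begin{proof}
Let $p\in K_j\cap K_k$, and let $B=B_c(p)\subset\Omega_L$. Since $w-\psi_k$ vanishes on a ball of universal radius inside $B$, Korn's inequality gives $\|\nabla(w-\psi_k)\|_{L^2(B)}\le C\|e(w)\|_{L^2(B)}$. This also bounds $|\nabla(\psi_j-\psi_k)|$.

The segment across the gap, parallel to $n_p$ and at distance $|x'|$ from $p$, has length comparable to $\eps+|x'|^2$. The increment of $w-\psi_k$ along it is $\pm[\psi]_p+O\big((\eps+|x'|)|\nabla(\psi_j-\psi_k)|\big)$. Hence
$$\frac{|[\psi]_p|^2}{\rho}\le C\int_{|x'|<c}\frac{|[\psi]_p|^2}{\eps+|x'|^2}\,dx'\le C\int_B|e(w)|^2.$$
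Now (A2) bounds $a_i$.

The function $z=w-I\psi$ vanishes on the inclusions. By Korn's inequality for $w-\psi_i$ and by \eqref{integrals},
$$\|z\|_{H^1(O_{3R_0}(x_i))}\le C\|e(w)\|_{L^2(O_C(x_i))}+C\rho^{-1/2}a_i.$$
To finish, apply \eqref{hardy} to $\zeta(\cdot-x_i)z$, and use \eqref{interp} and \eqref{integrals} for $I\psi-\psi_i$.
\end{proof}

For nonnegative numbers $g_i$ we write
$$g^*(x)=\sum_je^{-c_0|x-x_j|}g_j,\qquad g_i^*=g^*(x_i),$$
where the universal constant $c_0$ is fixed in the next proof. The map $(g_i)\mapsto(g_i^*)$ is bounded for the sum, square-sum and maximum norms, uniformly in $N$.

\begin{lemma}\label{pointwise}
Let $\alpha\in\{0,\frac12\}$ and $z\in H_0^1(\tO;\R^d)$. If $|\mathcal Lz|\le g_i\delta^{-1-\alpha}$ in $\tO\cap B_{R_0}(x_i)$ for every $i$, then
$$\delta^{-1}|z|+|\nabla z|\le C\delta^{-\alpha}g^*\quad\text{in }\tO.$$
\end{lemma}

\begin{proof}
Fix $y\in\tO$, put $\delta_0=\delta(y)$, and let
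$$\omega(x)=\exp\Big(-2c_0\int_0^{|x-y|}\frac{ds}{\min\{1,\delta_0+s^2\}}\Big).$$
By \eqref{delta}, $|\nabla\omega|\le Cc_0\omega/\delta$. Multiply $\mathcal Lz=\mu\Delta z+(\lambda+\mu)\nabla(\nabla\cdot z)$ by $\omega^2z$, note that $\lambda+\mu>0$, and apply \eqref{hardy} to $\omega z$. If $c_0$ is small, the terms containing $\nabla\omega$ are absorbed. Since $\omega\le e^{-2c_0|x-y|}$, we get
$$\int\omega^2\Big(|\nabla z|^2+\frac{|z|^2}{\delta^2}\Big)\le C\int\omega^2\delta^2|\mathcal Lz|^2\le Cg^*(y)^2\int\omega\,\delta^{-2\alpha}.$$
For $|x-y|\le c\sqrt{\delta_0}$ we have $\delta\ge c\delta_0$ and $\omega\le e^{-c|x-y|/\delta_0}$. For the other $x$ we have $\omega\le\exp(-c\delta_0^{-1/2}-c|x-y|)$. By \eqref{integrals}, the last integral is therefore at most $C\delta_0^{d-2\alpha}$.

On $B_{c\delta_0}(y)$ we have $\omega\ge c$ and $\delta\sim\delta_0$. This ball meets at most one sheet of $\partial\tO$, which is uniformly $C^{1,1}$ after rescaling. The rescaled interior or boundary $W^{2,q}$ estimate \cite{ADN}, with $q>d$, gives the assertion at $y$.
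\end{proof}

The same proofs apply to periodic functions in periodic configurations.

\subsection{Decomposition of $u$}
For a family $\psi$, let $H\psi$ be the admissible function with $H\psi-I\psi\in H_0^1(\tO)$ and $\mathcal LH\psi=0$ in $\tO$. By Lemma \ref{pointwise},
\begin{equation}\label{H}
|H\psi-I\psi|+\delta^{1/2}|\nabla(H\psi-I\psi)|\le Ca^*.
\end{equation}
Define
$$\B(\psi,\xi)=\rho\int_{\Omega_L}(\C e(H\psi),e(I\xi)).$$
By \eqref{H} and \eqref{integrals},
\begin{equation}\label{local}
\Big|\B(\psi,\xi)-\rho\int(\C e(I\psi),e(I\xi))\Big|\le C\rho^{1/2}\sum_ia_i^*(\psi)\,a_i(\xi).
\end{equation}

From now on $\psi_i\in\Psi$ is the value of $u$ on $D_i$, and $U=U_\psi$. Let $\Gamma=\{i:t_i\le4R_0\}$. We measure the mismatch at the boundary by
$$b_i=1+|\psi_i-\varphi(x_i)|_i\quad(i\in\Gamma),\qquad b_i=0\quad(i\notin\Gamma).$$
Korn's inequality for $u-\varphi$, which vanishes on $\partial\Omega_L$, gives
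\begin{equation}\label{b}
b_i\le C\big(1+\|e(u)\|_{L^2(O_C(x_i))}\big).
\end{equation}

Let $\beta$ be a fixed smooth function of $t$, equal to $1$ at $t=0$ and to $0$ for $t\ge1/(2R_0)$. Write
$$u=H\psi+Z.$$
Lemma \ref{pointwise}, applied to $Z-\beta(\varphi-I\psi)$, gives $|Z|+|\nabla Z|\le Cb^*$. Consequently
\begin{align}
|\nabla u-\nabla\psi_i|&\le C(a^*/\delta+b^*)&&\text{in }\tO\cap B_{R_0}(x_i),\label{grad}\\
\eps(\nabla u-\nabla\psi_i)&=[\psi]_p\otimes n_p+O(\sqrt\eps\,a^*+\eps b^*)&&\text{on }\Sigma_p,\ p\in K_i.\label{segment}
\end{align}
Testing \eqref{weak} with $(1-\beta)I\xi$ yields the reduced system
\begin{equation}\label{reduced}
\B(\psi,\xi)=\rho\int\big(\C e(H\psi),e(\beta I\xi)\big)-\rho\int\big(\C e(Z),e((1-\beta)I\xi)\big).
\end{equation}
On the support of $\beta$ we have $\delta\ge c$. Thus, by \eqref{integrals}, for every family $\xi$,
\begin{equation}\label{E}
|\B(\psi,\xi)|\le C\rho\sum_{i\in\Gamma}(b_i+a_i^*)\sum_je^{-c_0|x_i-x_j|}|\xi_j|_j .
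\end{equation}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

Let $\mathcal E=\int(\C e(u),e(u))$, $\|a\|^2=\sum a_i^2$ and $\|b\|^2=\sum b_i^2$.

\textbf{STEP 1. The upper bound.} The functions $\beta\varphi$ and
$$\Phi=\beta\varphi+(1-\beta)\sum_i\theta_i\varphi(x_i)$$
are admissible and equal $\varphi$ on $\partial\Omega_L$. We have $|\Phi-\varphi|\le C$, and $|\nabla\Phi|\le C/\delta$ in $\tO$. Their energies are at most $CL^{d+1}$ and $CL^d/\rho$, respectively. Together with Lemma \ref{coercive}, \eqref{b} and Korn's inequality for $u-\varphi$, this gives
\begin{equation}\label{energy}
\begin{gathered}
\mathcal E\le CL^d\ell,\qquad\|a\|^2\le C\rho\mathcal E,\\
\|b\|^2\le C(\mathcal E+L^{d-1}),\qquad\sum|\nabla\psi_i|^2\le CL^d\ell.
\end{gathered}
\end{equation}

We claim the stronger bound
\begin{equation}\label{a2}
\|a\|^2\le C\kappa^2L^d.
\end{equation}
If $\rho L\ge1$, then $\kappa\ge1/2$ and \eqref{energy} suffices. Suppose $\rho L\le1$. Take $\psi^0$ from \eqref{K} with $r\sim L$, and put $\xi=\psi-\psi^0$. Lemma \ref{coercive} for $I\psi$ and \eqref{local} give $\B(\psi,\xi)\ge c\|a\|^2$. By \eqref{E} and \eqref{K},
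$$c\|a\|^2\le C\rho(\|b\|+\|a\|)\Big(\sum_je^{-ct_j}|\xi_j|_j^2\Big)^{1/2}\le C\rho L^{1/2}(\|b\|+\|a\|)\|a\|.$$
Since $\rho L^{1/2}\le\rho^{1/2}$ is small, $\|a\|\le C\rho L^{1/2}\|b\|\le C\rho L\cdot L^{d/2}$. This proves \eqref{a2}. Now \eqref{rms} follows from \eqref{grad}, \eqref{energy} and $\ell\le\Lambda$.

\textbf{STEP 2. The lower bound.} With $\psi^0$ from \eqref{K} for $r\sim L$,
$$m^2L^{d+1}\le\int_{\partial\Omega_L}|\varphi-\psi^0|^2\le C\|b\|^2+CL\|a\|^2\le C(1+\rho L)\mathcal E+CL^{d-1}.$$
As $1+\rho L=L/\ell$ and $\eta\le cm^2$, we get $\mathcal E\ge cm^2L^d\ell$. On the other hand, by \eqref{weak}, \eqref{grad} and \eqref{integrals},
$$\mathcal E=\int(\C e(u),e(\Phi))\le\frac C\rho\sum a_i+C\sum b_i\le\frac C\rho\sum a_i+\frac{\mathcal E}2+CL^{d-1}.$$
In the last step we used \eqref{energy} and $\#\Gamma\le CL^{d-1}$. By (A2) it follows that
$$\sum_p|[\psi]_p|\ge cm^2\kappa L^d.$$

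Put $g_p=\eps\inf_{\Sigma_p}|e(u)|$. The symmetric part of $v\otimes n_p$ has norm at least $|v|/\sqrt2$. The errors in \eqref{segment} sum to at most $C\sqrt\eps\,\kappa L^d$. So for $\eps\le cm^4$,
$$\sum_pg_p\ge cm^2\kappa L^d,\qquad\sum_pg_p^2\le C\kappa^2L^d.$$
There are at most $CL^d$ contacts. Hence, for small $c$, those with $g_p\ge cm^2\kappa$ carry half of the first sum. By the Cauchy--Schwarz inequality there are at least $cm^4L^d$ of them. \qed

\section{Correctors and the effective operator}\label{sec4}

In the rest of the paper we assume (A3).

\subsection{Correctors}
In the periodic configuration with gap $\eps$, let $w_M$ minimize $\int_Y(\C e(w),e(w))$ among admissible $w$ with $w-Mx$ periodic. Let $\psi^M$ be its values on the inclusions. We fix the additive constant so that $U_{\psi^M}-Mx$ has mean zero. Then $w_M$ is linear in $M$, and it satisfies \eqref{weak} for all compactly supported admissible test functions. Put $X=\sum\theta_ix_i$ and
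\begin{equation}\label{Aeps}
(\A_\eps M,M')=\frac\rho{|Y|}\int_Y(\C e(w_M),e(w_{M'}))=\frac\rho{|Y|}\int_Y(\C e(w_M),e(M'X)).
\end{equation}

This symmetric form vanishes on skew matrices. The competitor $MX$ and Lemma \ref{coercive} give $a_i(\psi^M)^2\le C(\A_\eps M,M)\le C|M|^2$. The mean of $\nabla U_{\psi^M}$ is $M$, so
\begin{equation}\label{elliptic}
c|M|^2\le(\A_\eps M,M)\le C|M|^2\quad\text{for symmetric }M.
\end{equation}
Let $z_M=w_M-I\psi^M$. By the periodic Korn inequality and \eqref{H},
\begin{equation}\label{corrector}
|\psi_i^M-Mx_i|_i+|z_M|+\delta^{1/2}|\nabla z_M|+\delta|e(w_M)|\le C|M|.
\end{equation}

To a smooth field $v$ we associate the family $\xi^v$, linear in $v$, defined by
$$\xi_i^v=v(x_i)+\psi_i^{M}-Mx_i\quad\text{with }M=\nabla v(x_i)$$
if $t_i>R_1$, and by $\xi_i^v=v(x_i)$ otherwise. Thus $|\xi^v_i|_i\le C(|v(x_i)|+|\nabla v(x_i)|)$.

Fix $x\in\overline\Omega_L$ and define the nonincreasing function
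$$A(r)=\sup_{s\ge r}\Big(s^{-d}\sum_{x_i\in B_s}a_i^2\Big)^{1/2},\qquad r\ge1.$$
Summation over dyadic shells gives $\sum_{x_i\in B_{Cr}}(a_i^*)^2\le Cr^dA(r)^2$.

\begin{lemma}\label{consistency}
Let $1\le r\le CL$, and suppose that
\begin{equation}\label{decay}
|\nabla^kv(y)|\le C(r+|y-x|)^{1-d-k}\quad\text{in }\Omega_L,\quad0\le k\le3.
\end{equation}
Then
$$\Big|\B(\psi,\xi^v)-\int_{\Omega_L}(\A_\eps e(v),e(U))\Big|\le Cr^{-1/8}A(r).$$
\end{lemma}

\begin{proof}
By a dyadic partition of unity, it suffices to bound the left side by $Cr^{d-1/8}A(r)$ when $v$ vanishes outside $B_r$ and $|\nabla^kv|\le r^{1-k}$ for $k\le3$. In that case $|e(I\xi^v)|\le C/\delta$, so the bound is clear for bounded $r$. Let $r$ be large.

Neither side changes if one rigid displacement is subtracted from all $\psi_i$. By \eqref{K} we may therefore assume
\begin{equation}\label{normal}
\sum_{x_i\in B_{2r}}\big(|\nabla\psi_i|^2+r^{-2}|\psi_i|_i^2\big)\le Cr^dA(r)^2.
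\end{equation}

\textbf{STEP 1.} Let $\gamma$ be a cutoff, equal to $0$ for $t\le r^{3/4}$ and to $1$ for $t\ge2r^{3/4}$. Write $\gamma\nabla v=\sum_Mg_MM$, where $M$ runs over the standard basis of matrices. Then $|\nabla^kg_M|\le Cr^{-3k/4}$ for $k\le2$, and the packing is periodic near the support of $g_M$.

If $t(y)\ge C$ and $|x_j-y|\le3R_0$, Taylor's formula and \eqref{corrector} give
$$\big|\xi_j^v-\big(v(y)-\nabla v(y)y+\psi_j^{\nabla v(y)}\big)\big|_j\le C/r.$$
Hence $w=I\xi^v+\sum g_Mz_M$, which is supported in $B_{2r}$, satisfies in $\tO$
$$\Big|e(w)-\sum g_Me(w_M)\Big|\le\frac C\delta\big(r^{-3/4}+1_{\{t<2r^{3/4}\}}\big).$$
Since $w-I\xi^v\in H_0^1(\tO)$, we may replace $I\xi^v$ by $w$ in $\B(\psi,\xi^v)$. The strip $\{t<2r^{3/4}\}\cap O_{2r}(x)$ is covered by $Cr^{d-1/4}$ unit balls. Put $\sigma_M=\rho\,\C e(w_M)$. The Cauchy--Schwarz inequality and \eqref{integrals} give
\begin{equation}\label{step1}
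\B(\psi,\xi^v)=\sum_M\int g_M(\sigma_M,e(H\psi))+O(r^{d-1/8}A(r)).
\end{equation}

\textbf{STEP 2.} Fix $M$ and drop it from $g_M$ and $\sigma_M$. Test the equation of $w_M$ with the admissible function $\sum_ig(x_i)\theta_i\psi_i+g(H\psi-I\psi)$. This gives
$$\int g(\sigma,e(H\psi))=-\int(H\psi-I\psi)\cdot\sigma\nabla g-\sum_i\int(g(x_i)-g)\,\psi_i\cdot\sigma\nabla\theta_i .$$
By \eqref{integrals} and \eqref{corrector}, the integral of $|\sigma|/\delta$ over a unit ball is bounded independently of $\eps$. So the first term on the right is $O(r^{d-3/4}A(r))$, by \eqref{H}.

In the second term we use
$$g(x_i)-g(y)=\nabla g(y)\cdot(x_i-y)+O(r^{-3/2}),\qquad\psi_i=U+O(a_i),\qquad\sum_i\nabla\theta_i=0.$$
By \eqref{normal}, the term equals
$$-\sum_k\int\partial_kg\;U\cdot\sigma\nabla X_k+O(r^{d-1/2}A(r)).$$
The field $\sigma\nabla X_k$ is periodic and bounded in $L^1(Y)$. By \eqref{Aeps}, its mean is the $k$-th column of $\A_\eps M$. Replacing it by its mean costs at most $C$ times the sum of the oscillations of $\partial_kg\,U$ over the cells. This is at most
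$$C\sum_{x_i\in B_{2r}}\big(r^{-3/2}|\psi_i|_i+r^{-3/4}(|\nabla\psi_i|+a_i)\big)\le Cr^{d-1/2}A(r).$$
After an integration by parts we obtain
$$\int g(\sigma,e(H\psi))=\int g(\A_\eps M,e(U))+O(r^{d-1/2}A(r)).$$
Insert this in \eqref{step1}. Removing the factor $\gamma$ costs another $Cr^{d-1/8}A(r)$.
\end{proof}

\subsection{Dual problems}
Let $\mathcal H_r$ be the set of $h\in C_c^\infty(O_r(x);\R^{d\times d})$ with $|\nabla^kh|\le r^{-d-k}$ for $k\le4$. Let $\mathcal H_r^s$ be the set of its symmetric elements. Consider
\begin{equation}\label{dual}
\int_{\Omega_L}(\A_\eps e(v),e(w))=\int_{\Omega_L}(h,\nabla w).
\end{equation}

\begin{lemma}\label{green}
Let $1\le r\le CL$.

\emph{(i)} For $h\in\mathcal H_r$, the function $v\in H_0^1$ that satisfies \eqref{dual} for all $w\in H_0^1$ obeys \eqref{decay}.

\emph{(ii)} For $h\in\mathcal H_r^s$, there is $v\in H^1$ that satisfies \eqref{dual} for all $w\in H^1$ and obeys \eqref{decay}.
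\end{lemma}

\begin{proof}
These are the usual Green's function bounds, and they are uniform by \eqref{elliptic}. We recall the argument. The energy estimate gives $\|e(v)\|_{L^2}\le Cr^{-d/2}$.

Let $s\ge2r$. Let $w$ solve the same problem with a symmetric source $f$ supported outside $B_s$. The interior and boundary estimates of \cite{ADN} bound $\nabla w$ in case (i), and $e(w)$ in case (ii), by $Cs^{-d/2}\|f\|_{L^2}$ on $O_r(x)$. Since $\int(f,e(v))=\int(h,\nabla w)$, we get $\|e(v)\|_{L^2(\Omega_L\setminus B_s)}\le Cs^{-d/2}$.

The same local estimates now give $|\nabla^ke(v)(y)|\le C(r+|y-x|)^{-d-k}$ for $k\le2$. Second derivatives of $v$ are combinations of first derivatives of $e(v)$. Choose $y_0\in\partial\Omega_L$ with $|y_0-x|\ge cL$. We have $v(y_0)=0$ and $|\nabla v(y_0)|\le C|e(v)(y_0)|$, by the boundary condition in case (i), and after adding a rigid displacement in case (ii). Integration along a path from $y$ to $y_0$ that recedes from $x$ gives \eqref{decay}.
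\end{proof}

We also use interpolation inequalities on the domains $O$ of Subsection \ref{korn}. They follow from the Korn and Poincar\'e inequalities and the compactness of the embedding of $H^1$ in $L^2$. For $0<\tau<1$ and $W\in H^1$,
\begin{align}
r^{-1}\|W-\psi^0\|_r&\le\tau\|e(W)\|_{Cr}+C_\tau\sup_{h\in\mathcal H^s_{Cr}}\int(h,\nabla W),\label{I1}\\
r^{-1}\|W-w^0\|_r&\le\tau\|\nabla W\|_{Cr}+C_\tau\sup_{h\in\mathcal H_{Cr}}\int(h,\nabla W).\label{I2}
\end{align}
Here $\psi^0$ and $w^0$ are the $L^2(O)$ projections of $W$ on $\Psi$ and on the constants. If $t(x)\le r$, then \eqref{I2} also holds with $w^0=0$, once $C_\tau(r^{-d-1}\int_{\partial\Omega_L\cap B_{Cr}}|W|^2)^{1/2}$ is added to its right side.

\section{Proof of Theorem \ref{thm2}}\label{sec5}

The point $x\in\overline\Omega_L$ is arbitrary.

\textbf{STEP 1. Scales above $\ell$.} We prove that
\begin{equation}\label{large}
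A(\ell)\le C\kappa,\qquad\sup_{s\ge\ell}\|\nabla U\|_s\le C,\qquad\|U-\varphi\|_\ell\le C\ell\ \text{ if }x\in\partial\Omega_L.
\end{equation}
Set
$$F(r)=1+\sup_{s\ge r}\big(\rho^{1/2}\|e(u)\|_s+\|\nabla U\|_s\big).$$
Korn's inequality $\int|\nabla U|^2\le C\int|e(U)|^2+CL^{-1}\int_{\partial\Omega_L}|U|^2$ and \eqref{energy} give $F(L)\le C$. By Lemma \ref{coercive} and \eqref{b},
\begin{equation}\label{Fb}
A(r)\le CF(r),\qquad\sum_{x_i\in B_s}b_i^2\le C\rho^{-1}s^dF(r)^2\quad(s\ge r).
\end{equation}

Let $1/\rho\le r\le CL$ and $h\in\mathcal H_r$, and take $v$ from Lemma \ref{green}(i). Integration by parts gives
$$\int(h,\nabla(U-\varphi))=\int(\A_\eps e(v),e(U-\varphi))-\int_{\partial\Omega_L}\A_\eps e(v)\vec n\cdot(U-\varphi).$$
The contribution of $e(\varphi)$ is at most $C\int|v||\nabla^2\varphi|\le C$. For that of $e(U)$ we use Lemma \ref{consistency} and \eqref{E}. Since $v$ vanishes on $\partial\Omega_L$, we have $|\xi_j^v|_j\le C(1+t_j)(r+|x_j-x|)^{-d}$. Thus $|\B(\psi,\xi^v)|$ and the boundary integral are both bounded by
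$$C\sum_{i\in\Gamma}\frac{b_i+a_i^*}{(r+|x_i-x|)^d}\le C\sum_{s=2^kr,\ k\ge0}s^{-d}s^{\frac{d-1}2}\Big(\frac{s^d}\rho\Big)^{1/2}F(r)\le\frac{CF(r)}{\sqrt{\rho r}}.$$
We conclude that
\begin{equation}\label{weakD}
\Big|\int(h,\nabla U)\Big|\le C+C(\rho r)^{-1/8}F(r)\qquad(h\in\mathcal H_r).
\end{equation}

Next we prove a Caccioppoli inequality. Let $s\ge r$, and let $\gamma$ be a cutoff for $B_{2s}$ in $B_{3s}$. The function $\tilde\gamma=\sum\gamma(x_i)\theta_i$ is constant on each inclusion, and $|\nabla\tilde\gamma|\le C/(s\delta)$.
\begin{itemize}
\item If $t(x)>4s$, test \eqref{weak} with $\tilde\gamma^2(u-w^0)$, where $w^0$ is any constant, and put $W=U-w^0$.
\item If $t(x)\le4s$, test with $\tilde\gamma^2(u-\Phi)$, and put $W=U-\varphi$.
\end{itemize}
In both cases Lemma \ref{coercive} and \eqref{integrals} bound the term containing $|\nabla\tilde\gamma|^2$, and we get
$$\rho\|e(u)\|_s^2\le C+Cs^{-2}\big(\|W\|_{5s}^2+F(r)^2\big).$$

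Take $s$ to be a large universal multiple of $r$, and apply Korn's second inequality to $W$. Then use \eqref{I2} or its boundary version, together with \eqref{Fb} and \eqref{weakD}. For $1/\rho\le r\le L$ this yields
$$\rho^{1/2}\|e(u)\|_r+\|\nabla U\|_r\le C_\tau+\big(C\tau+C_\tau(\rho r)^{-1/8}\big)F(r).$$
Choose $\tau$, and then $C_1\ge1$, so that the bracket is at most $1/2$ for $r\ge C_1/\rho$. Taking the supremum over these $r$, and using $F(L)\le C$, we get $F(\min\{C_1/\rho,L\})\le C$. Hence $F(\ell)\le C$.

If $\rho L\ge1$, then \eqref{Fb} gives $A(\ell)\le C\kappa$ and $\sum_{x_i\in B_{C\ell}}b_i^2\le C\ell^{d+1}$. If $\rho L\le1$, then $\ell\sim L$, and the same two bounds follow from \eqref{a2} and \eqref{energy}. Poincar\'e's inequality with a boundary term completes the proof of \eqref{large}.

\textbf{STEP 2. Scales below $\ell$.} We now treat the right side of \eqref{reduced} as a traction of size
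$$T=\kappa+\rho\max_{i\in\Gamma}(b_i+a_i^*).$$
By \eqref{E},
\begin{equation}\label{ET}
|\B(\psi,\xi)|\le CT\sum_ie^{-ct_i}|\xi_i|_i .
\end{equation}
We prove that
\begin{equation}\label{small}
A(r)\le CT\,G(r)\quad\text{for }r\ge1,\qquad G(r):=\log\Big(2+\frac\ell{r+t(x)}\Big).
\end{equation}

Let $1\le r\le C\ell$ and $h\in\mathcal H_r^s$, and take $v$ from Lemma \ref{green}(ii). Let $\gamma$ be a cutoff at scale $\ell$, equal to $1$ on $B_{C\ell}\supset B_r$. Use $w=\gamma(U-\psi^0)$ in \eqref{dual}, with $\psi^0$ given by Korn's inequality at this scale. The terms containing $\nabla\gamma$ are bounded by $CA(\ell)$. So by \eqref{large},
$$\int(h,\nabla U)=\int(\A_\eps e(\gamma v),e(U))+O(\kappa).$$
By \eqref{ET},
$$|\B(\psi,\xi^{\gamma v})|\le CT\sum_{x_i\in B_{C\ell}}e^{-ct_i}(r+|x_i-x|)^{1-d}\le CT\,G(r).$$
Indeed, each dyadic shell contributes at most $C$ to the sum, and a shell of radius $s\le t(x)/2$ contributes at most $Ce^{-cs}$. Lemma \ref{consistency} now gives
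\begin{equation}\label{weakN}
\Big|\int(h,\nabla U)\Big|\le CT\,G(r)+Cr^{-1/8}A(r)\qquad(h\in\mathcal H^s_r).
\end{equation}

For $C\le r\le\ell$, let $\gamma\ge0$ be a cutoff for $B_{2r}$ in $B_{3r}$. Take $\psi^0$ from \eqref{K} at radius $4r$, and put $\xi_i=\gamma(x_i)(\psi_i-\psi^0)$. Then
$$e(I\xi)=\gamma\,e(I\psi)+\operatorname{sym}\sum_i(\gamma(x_i)-\gamma)(\psi_i-\psi^0)\otimes\nabla\theta_i .$$
By \eqref{K} we have $\sum a_i(\xi)^2\le Cr^dA(r)^2$ and $\sum e^{-ct_i}|\xi_i|_i\le Cr^dA(r)$. Apply Lemma \ref{coercive} to $I\psi$, and use \eqref{local} and \eqref{ET}. We get
$$r^{-d}\sum_{x_i\in B_r}a_i^2\le CA(r)\Big(T+(\rho^{1/2}+r^{-1})A(r)+r^{-1}\|U-\psi^0\|_{4r}\Big).$$
By \eqref{I1} and \eqref{weakN}, the right side is at most
$$C_\tau A(r)\,T\,G(r)+C\big(\tau+\rho^{1/2}+C_\tau r^{-1/8}\big)A(r)^2.$$
Choose $\tau$ small and then $C_2$ large. Since $\rho$ is small, this is at most $\frac12A(r)^2+CT^2G(r)^2$ for $C_2\le r\le\ell$. Radii $r\ge\ell$ are covered by \eqref{large}. As $A$ and $G$ are nonincreasing, taking a supremum gives \eqref{small} for $r\ge C_2$, and hence for all $r\ge1$.

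\textbf{STEP 3. The bound $T\le C\kappa$.} The rotations given by Korn's inequality at scales $s$ and $2s$ differ by at most $CA(s)$. So \eqref{large} and \eqref{small} give
\begin{equation}\label{rotation}
\|\nabla U\|_s\le C+CT\log^2(2+\ell/s)\qquad(s\ge1).
\end{equation}
Also $\|\nabla U\|_s\le C_\tau$ for $s\ge\tau\ell$, by \eqref{large}.

Let $i\in\Gamma$, and let $x$ be the point of $\partial\Omega_L$ nearest to $x_i$. We compare the averages of $U-\varphi$ at dyadic scales $s$, using \eqref{rotation} only for $s<\tau\ell$. This gives
$$\|U-\varphi\|_{5R_0}\le C\ell+C\sum_{1\le s\le\ell}s\,(1+\|\nabla U\|_{Cs})\le C_\tau\ell+C\tau^{1/2}\ell\,T.$$
Now $b_i\le C(1+a_i+\|U-\varphi\|_{5R_0})$, and $\max_ja_j\le CT\log(2+\ell)$ by \eqref{small}. Since $\rho\ell=\kappa\le1$, we obtain
$$T\le C_\tau\kappa+C\big(\tau^{1/2}+\rho\log(2+1/\rho)\big)T.$$
For small $\tau$ and $\rho$ it follows that $T\le C\kappa$.

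Returning to \eqref{small} and \eqref{rotation}, we have proved
\begin{equation}\label{final}
a^*(x)\le C\kappa\log\Big(2+\frac{\ell}{1+t(x)}\Big),\qquad b_i+|\nabla\psi_i|\le C\ell\le C\sqrt\eps\,\Lambda .
\end{equation}
Theorem \ref{thm2} follows from \eqref{grad} after scaling back. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec6}

\textbf{STEP 1. The limits.} Near a contact $p$, both $\delta$ and the width of the gap are asymptotic to $\eps+\frac12Q_px'\cdot x'$, where $x'$ is the tangential coordinate. Moreover
$$\rho\int_{|x'|<c}\frac{dx'}{\eps+\frac12Q_px'\cdot x'}\longrightarrow\frac{2^{(d-1)/2}\pi}{\sqrt{\det Q_p}}.$$
By \eqref{neck}, for fixed families $\xi,\xi'$ on the periodic packing, one of them finitely supported,
\begin{equation}\label{network}
\rho\int(\C e(I\xi),e(I\xi'))\longrightarrow\sum_pk_p[\xi]_p\cdot[\xi']_p .
\end{equation}
By \eqref{local} and \eqref{corrector}, every limit of $\psi^M$ solves the Euler--Lagrange equations of \eqref{cell}. Then \eqref{Aeps} gives $\A_\eps\to\A_0$. In particular, $\A_0$ satisfies \eqref{elliptic}.

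By \eqref{a2} and Korn's inequality, the functions $(U-\psi^0)(L\,\cdot)/(\kappa L)$ are bounded in $H^1(\Omega)$ for suitable $\psi^0\in\Psi$. Let $\bar u$ be a weak limit along a subsequence. Apply Lemma \ref{consistency} with $r=L$, and \eqref{ET}, to rescaled test functions with compact support in $\Omega$. This shows $\nabla\cdot(\A_0e(\bar u))=0$.

If $\eta/\rho\to0$, then $\kappa\to1$, and we can take $\psi^0=0$ because $F(L)\le C$. Also $|U-\varphi|\le C\ell=o(L)$ on $\partial\Omega_L$. So in this case $\bar u$ has the prescribed boundary value, and the limit is unique.

It suffices to prove \eqref{formula} along any sequence of contacts $p$ with $\eta p\to\bar x\in\Omega$. Constants may now depend on $\bar x$. After lattice translations and passage to a subsequence, we may take $p\in K_{i_0}$ to be fixed. By \eqref{final}, the families $(\psi-\psi_{i_0})/\kappa$ converge, along a further subsequence, to a family $\psi^\infty$ with bounded $a_i(\psi^\infty)$. By \eqref{local}, \eqref{ET} and \eqref{network},
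\begin{equation}\label{entire}
\sum_qk_q[\psi^\infty]_q\cdot[\xi]_q=0\quad\text{for all finitely supported }\xi.
\end{equation}
By \eqref{segment} and \eqref{final}, it remains to show that $[\psi^\infty]_p=J_p(e(\bar u)(\bar x))$.

\textbf{STEP 2. A Liouville property.} Let $\phi$ be any solution of \eqref{entire}. Test with $\gamma(x_i)^2(\phi_i-\phi^0)$, where $\gamma$ is a cutoff and $\phi^0\in\Psi$. With (A2) this gives, for large $r$,
$$\sum_{x_i\in B_r}a_i(\phi)^2\le Cr^{-2}\sum_{x_i\in B_{4r}}|\phi_i-\phi^0|_i^2.$$
For $z\in\mathcal Z$, the family $T_z\phi-\phi$ is again a solution. Applying the inequality to it and using \eqref{K}, we find
$$\sum_{x_i\in B_r}a_i(T_z\phi-\phi)^2\le C_zr^{-2}\sum_{x_i\in B_{Cr}}a_i(\phi)^2.$$
For a second difference of $\psi^\infty$, the sum over $B_r$ is therefore $O(r^{d-4})$, which tends to zero. So $z\mapsto[\psi^\infty]_{q+z}$ is affine for each contact $q$. It is bounded, hence constant.

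By (A2), $T_z\psi^\infty-\psi^\infty$ is then a single rigid displacement. It equals $V(\cdot+z)-V$, where $V=U_{\psi^\infty}$. Thus $e(V)$ is periodic. The second derivatives of $V$ are periodic with mean zero, so $\nabla V$ is periodic. If $M$ is its mean, then $T_z\psi^\infty-\psi^\infty=Mz$. By \eqref{entire}, $\psi^\infty$ is a minimizer in \eqref{cell}, and $[\psi^\infty]_p=J_p(M)$.

\textbf{STEP 3. Identification of $M$.} Let $h\in C_c^\infty(B_1(0))$ have symmetric matrix values and integral $E$. Put $h_r=r^{-d}h((\cdot-p)/r)$. Since $h_r-h_{2r}$ has mean zero, the decaying solution of $\nabla\cdot(\A_\eps e(v))=\nabla\cdot(h_r-h_{2r})$ in $\R^d$ satisfies
$$|\nabla^kv(y)|\le Cr(r+|y-p|)^{-d-k},\qquad0\le k\le3.$$
We argue as for \eqref{weakN}, with a cutoff at scale $cL$ supported in $\{t\ge cL\}$. Here $A(1)\le C\kappa$. For $1\le r\le cL$ we obtain
$$\frac1\kappa\Big|\int(h_r-h_{2r},\nabla U)\Big|\le C\Big(r^{-1/8}+\frac rL+e^{-cL}\Big).$$
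Sum over dyadic $r$ from $r_1$ to about $\tau L$. Pass to the limit along the sequence, and then let $r_1\to\infty$ and $\tau\to0$. This gives $(E,M)=(E,e(\bar u)(\bar x))$ for all symmetric $E$, and \eqref{formula} is proved.

\textbf{STEP 4. The two-sided bound.} The upper bound is contained in Theorem \ref{thm2}. Let $m>0$. The contacts found in Theorem \ref{thm1} cannot all lie in a sufficiently thin fixed neighborhood of $\partial\Omega$. So \eqref{formula} implies $e(\bar u)\not\equiv0$.

Since $\bar u$ is analytic and $\Omega$ is connected, $e(\bar u)(\bar x)\ne0$ at some $\bar x\in\Omega'$. As $\A_0$ is positive definite, $J_p(e(\bar u)(\bar x))\ne0$ for some class of contacts modulo $\mathcal Z$. Hence every sequence $(\eps,\eta)\to(0,0)$ has a subsequence along which $\Lambda^{-1}\|\nabla u\|_{L^\infty(\Omega')}$ stays away from zero. This proves the lower bound. \qed

\section{Proof of Theorem \ref{thm4}}\label{sec7}

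Let $\Omega\subset\{x_2>0\}$ be smooth and convex, with $(-2,2)\times(0,1)\subset\Omega$. By linearity we may ignore the normalization and take $\varphi=(x_1,0)$. Use the hexagonal packing of discs of diameter one, with horizontal rows of centers, one of them at height $s_1=2$. Let $s_2$ be the height of a much higher row, to be fixed below.

We keep the blocks that are at distance at least $1$ from $\R^2\setminus\Omega_L$ and have no center in $\{|x_1|>L,\ x_2<s_2\}$. As in Remark \ref{examples}, (A1)--(A3) hold. Along the flat side, the layer of matrix changes its thickness at the two points $(\pm L,0)$.

Since $\rho\le\eta^4$, we have $\ell\sim L$ and $\kappa\sim\rho L\le\eta^3$. Let $\psi^0$ be one of the $\psi_i$. By \eqref{final} and a chain of at most $CL$ neighbors,
$$|\psi_i-\psi^0|_i\le CL^2\max_ja_j\le C.$$
The affine function $\varphi-\psi^0$ is $O(L)$ on $\partial\Omega_L$, so it has bounded gradient. Its first component changes by $2L$ between the points $(\pm L,0)$. So at one of them, say $y$, its value $q$ satisfies $L\le|q_1|\le|q|\le CL$.

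\textbf{STEP 1. The stiffness of the layer.} For $s\in\{s_1,s_2\}$, consider the upper half-plane with the inclusions of all rows at height at least $s$. For $f\in\R^2$ let $Z_s[f]$ solve $\mathcal LZ_s=0$ in the matrix, with value $f$ on $\{x_2=0\}$ and value $0$ on the inclusions. We take it $1$-periodic in $x_1$, with finite energy $\mathsf k_sf\cdot f$ per period. By Lemma \ref{pointwise},
$$|Z_s|+|\nabla Z_s|\le C|f|e^{-cx_2}.$$
The matrix $\mathsf k_s$ is diagonal, by reflection in $x_1$. Korn's inequality gives $(\mathsf k_{s_1})_{11}\ge c$, independently of $\eps$ and $s_2$. A linear profile gives $(\mathsf k_{s_2})_{11}\le\mu/(s_2-\frac12)$. We fix $s_2$ so that the two entries differ by at least $c$.

\textbf{STEP 2. A test function.} By hexagonal symmetry, $\A_\eps$ is isotropic. Let $\varkappa>1$ be its Kolosov constant, and let $z$ be the complex coordinate centered at $y$. The Kolosov--Muskhelishvili formula with potential $1/z$ shows that
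$$v_0=\frac1{\varkappa+1}\Big(\frac\varkappa z+\frac1{\bar z}+\frac{z-\bar z}{\bar z^2}\Big)$$
solves $\nabla\cdot(\A_\eps e(v_0))=0$ in the half-plane, with zero traction away from $y$. On the boundary, $v_0(y+je_1)=e_1/j$.

Put $v=\gamma v_0$, where $\gamma$ is a radial cutoff, equal to $1$ for $2\le|z|\le L/4$ and supported in $1\le|z|\le L/3$. Then \eqref{decay} holds with $x=y$ and $r=1$. Moreover,
$$\int(\A_\eps e(v),e(U))=\int(\A_\eps e(U),v_0\otimes\nabla\gamma)-\int(\A_\eps e(v_0),U\otimes\nabla\gamma).$$
The field $v_0$ transmits no force across semicircles about $y$, by homogeneity, and no moment, by reflection symmetry. So on each of the two half-annuli that carry $\nabla\gamma$ we may subtract a rigid displacement from $U$. Korn's inequality and Lemma \ref{consistency} give
\begin{equation}\label{up}
|\B(\psi,\xi^v)|\le C\max_ia_i .
\end{equation}

\textbf{STEP 3. The work of the traction.} We evaluate the same quantity from \eqref{reduced}. The first term there is $O(\rho\log L\cdot\max_ia_i)$. Split the second over the strips
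$$S_j=\{j<x_1-y_1<j+1,\ 0<x_2<L/2\},\qquad j\in\mathbb Z.$$
Since $|\nabla Z|\le CLe^{-ct}$, the strips with $|j|\le C$ or $|j|\ge L/8$ contribute $O(\rho L)$ in total.

For any other $j$, the configuration near $S_j$ is that of STEP 1, with $s=s_\pm$ according to the sign of $j$. Here $\{s_+,s_-\}=\{s_1,s_2\}$. Apply Lemma \ref{pointwise} to $Z-Z_s[q]-\beta(\varphi-I\psi-q)$, cut off at distance $c|j|$ from $S_j$. It gives
$$|\nabla(Z-Z_s[q])|\le C\big(|j|+Le^{-c|j|}\big)e^{-cx_2}\quad\text{in }S_j.$$
Near $S_j$ we also have $|\xi_i^v-e_1/j|_i\le C(1+t_i)/j^2$. Finally,
$$\int_{S_j}\big(\C e(Z_s[q]),e(\beta e_1)\big)=\mathsf k_sq\cdot e_1.$$
So $S_j$ contributes $\rho(\mathsf k_s)_{11}q_1/j+O(\rho(1+L/j^2))$. Summing over $j$,
$$\B(\psi,\xi^v)=\rho\,q_1\big((\mathsf k_{s_+})_{11}-(\mathsf k_{s_-})_{11}\big)\log L+O\big(\rho L+\max_ia_i\big).$$

Comparison with \eqref{up} gives $\max_ia_i\ge c\kappa\log L$ for large $L$. By (A2), some contact has $|[\psi]_p|\ge c\kappa\log L$. By \eqref{segment} and \eqref{final}, $|\nabla u|\ge c\Lambda\log L$ on $\Sigma_p$. As $\log L\sim|\log(\rho+\eta)|$, the theorem is proved. \qed

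\end{document}
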